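# The rigid rotor as a sharp upper bound on the rotational levels of doped He clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact inequalities between the lowest rotational levels $\epsilon_J$ of a linear molecule, such as OCS, bound to any number of $^4$He atoms by an arbitrary potential. We prove that $\epsilon_J\le\epsilon_1J(J+1)/2$ for all $J$, and that $\epsilon_J\le\epsilon_2J(J+1)/6$ for all even $J$. Both constants are optimal. The centrifugal distortion constant is strictly positive whenever the interaction is anisotropic, and it bounds the change of solvent structure caused by rotation. A relation between spectrum and structure that was inferred from simulations of up to 20 atoms thus becomes an inequality valid at every size.

---

A molecule rotating inside a cluster of He atoms drags part of the solvent with it, and its spectrum records how the solvent responds. This has made doped clusters a standard setting for the study of superfluidity in finite systems [1,2]. The levels are usually summarized by a rotational constant $B$ and a distortion constant $D$:

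$$\epsilon_J\simeq B\Lambda_J-D\Lambda_J^2,\qquad \Lambda_J=J(J+1).\tag{1}$$

The spectra of OCS@He$_n$ were first resolved up to $n=8$ [3], and later up to $n\approx70$ [4]. Moroni, Sarsa, Fantoni, Schmidt, and Baroni [5] computed the lowest levels with $J\le5$, for $n=3$–$20$, by reptation quantum Monte Carlo. They found that: *i)* the levels follow Eq. (1) closely; *ii)* $D$ is smallest at $n=5$, which they attributed to the rigidity of the first He ring; *iii)* $B$ has a minimum at $n=8$–$9$, which they associated with atomic exchanges. These are numerical results, and their sensitivity to the He–OCS potential was stressed in that work.

Even the sign of $D$ is not obvious. Centrifugal stretching lowers the levels, but a solvent that fails to follow a faster rotation should raise them, and this argument suggests $D<0$ [2]. Lehmann explained the observed positive sign in a planar model of two rigid rings [6]. Large distortions have also been obtained from correlated-basis theory [7] and from truncated angulon models [8]. The closest exact results that we know are the concavity of the lowest level in $\Lambda_J$ for a central potential [9], and the concavity of the Fröhlich polaron energy in the squared momentum [10]. Neither covers a many-body rotor with Coriolis couplings.

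In this paper we determine the sign of $D$ for the full three-dimensional many-body Hamiltonian, and we prove that $D$ controls the deformation of the solvent. The method is to build a trial state of high angular momentum as a nonlinear function of an exact state of low angular momentum. No approximation or numerical input is used.

Let $\mathbf n$ be the molecular axis, and let $\mathbf r_i$ be the position of the $i$-th atom relative to the molecular center of mass. With $\hbar=1$ and the overall translation removed,

$$H=-B_0\nabla_{\mathbf n}^2-\frac1{2m}\sum_i\nabla_i^2-\frac1{2M}\Big(\sum_i\nabla_i\Big)^2+V(X),$$

where $X=(\mathbf n,\mathbf r_1,\dots,\mathbf r_n)$. The potential $V$ is continuous, bounded below, and invariant under rotations, inversion, and permutations of the atoms. It may contain many-body forces and arbitrarily high repulsive cores. We assume that $H$ has a normalized ground state $\Psi_0$, of energy $E_0$. This state is then unique, strictly positive, and invariant under all these operations [11]. All eigenfunctions are continuously differentiable, by elliptic regularity.

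We denote by $\epsilon_J$ the bottom of the spectrum of $H-E_0$ among Bose-symmetric states of angular momentum $J$ and parity $(-1)^J$. These are the symmetry sectors probed by the multipole correlations of Ref. [5]. For a molecule such as CO$_2$ one also imposes symmetry under $\mathbf n\to-\mathbf n$ and keeps only even $J$; the proofs are unchanged. Put $B_J=\epsilon_J/\Lambda_J$. Solving Eq. (1) for two levels $\ell<J$ gives the distortion constant

$$D_{\ell J}=\frac{B_\ell-B_J}{\Lambda_J-\Lambda_\ell}.$$

Suppose that the level $\epsilon_\ell$ is a bound state. Let $\delta_\ell$ be the largest difference between the probabilities that this level, averaged over its multiplet, and the ground state assign to any set of configurations. Let $\Delta\ge0$ be the gap from $E_0$ to the rest of the spectrum with $J=0$ and even parity.

**Theorem.** *The following hold for every $n$ and every $V$ as above.*

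*i) If $\ell=1$ and $J\ge2$, or if $\ell=2$ and $J\ge4$ is even, then*

$$\epsilon_J\le\frac{\Lambda_J}{\Lambda_\ell}\,\epsilon_\ell,\qquad\text{and more precisely}\qquad D_{\ell J}\ge\frac{\Delta\,\delta_\ell^2}{\Lambda_\ell\Lambda_J}.\tag{2}$$

*ii) In these cases $D_{\ell J}>0$, unless $V$ is independent of $\mathbf n$.*

*iii) For all integers $\ell\ge1$ and $\nu\ge2$, one has $\epsilon_{\nu\ell}\le\nu^2\epsilon_\ell$.*

We show at the end that the factor $\Lambda_J/\Lambda_\ell$ cannot be lowered, and that the restriction to even $J$ is necessary for $\ell=2$.

The proof starts from the ground-state representation of the energy, familiar from Feynman's theory of He [12]. Since $H$ is real, a multiplet can be written as $\Psi_0F$, where $F$ takes values in the real spin-$J$ space $\mathcal V_J$. The function $F$ is symmetric in the atoms, has parity $(-1)^J$, and obeys $F(OX)=OF(X)$ for every rotation $O$. Let $\langle\cdot\rangle$ be the average with weight $\Psi_0^2$. Integration by parts gives

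$$\epsilon_J=\inf_F\frac{\langle\Gamma(F)\rangle}{\langle|F|^2\rangle},\qquad
\Gamma(F)=B_0|\nabla_{\mathbf n}F|^2+\frac1{2m}\sum_i|\nabla_iF|^2+\frac1{2M}\Big|\sum_i\nabla_iF\Big|^2.\tag{3}$$

The infimum is unchanged if $F$ takes values in a direct sum of copies of $\mathcal V_J$, because numerator and denominator are both additive.

Now let $F$ describe the exact level $\epsilon_\ell$, with $\langle|F|^2\rangle=1$, and write $F=RU$ with $R=|F|$ and $|U|=1$. Then

$$\epsilon_\ell=\langle\Gamma(R)\rangle+\langle R^2\Gamma(U)\rangle.\tag{4}$$

The set $F=0$ does not contribute, since the gradients of $F$ and $R$ vanish almost everywhere on it.

Put $C=\Lambda_J/\Lambda_\ell$. Suppose that we have a map $\Phi$, from unit vectors of $\mathcal V_\ell$ to unit vectors in a direct sum of copies of $\mathcal V_J$, which commutes with rotations and stretches no length by more than $\sqrt C$. Then $\Psi_0R\,\Phi(U)$ is a Lipschitz function of $\Psi_0F$ with the same modulus, so it has finite energy. Its parity will be checked in each case. Because $\Gamma$ is a sum of squared directional derivatives,

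$$\Gamma\big(R\,\Phi(U)\big)\le\Gamma(R)+CR^2\Gamma(U).$$

Equations (3) and (4) then give $\epsilon_J\le C\epsilon_\ell-(C-1)\langle\Gamma(R)\rangle$, that is,

$$D_{\ell J}\ge\frac{\langle\Gamma(R)\rangle}{\Lambda_\ell\Lambda_J}.\tag{5}$$

The state $\Psi_0R$ has $J=0$ and even parity, so $\langle\Gamma(R)\rangle\ge\Delta(1-\langle R\rangle^2)$. The probability density of the excited level is $\Psi_0^2R^2$, and the Schwarz inequality gives

$$\delta_\ell=\tfrac12\big\langle|R-1|\,(R+1)\big\rangle\le\sqrt{1-\langle R\rangle^2}.$$

Hence Eq. (5) implies Eq. (2), and it remains to construct $\Phi$.

For $\ell=1$, let $Y_J(\mathbf u)$ be the vector of real spherical harmonics of degree $J$, normalized so that $Y_J(\mathbf u)\cdot Y_J(\mathbf u')=P_J(\mathbf u\cdot\mathbf u')$. Since $P_J'(1)=\Lambda_J/2$,

$$|Y_J|=1,\qquad|dY_J|^2=\tfrac12\Lambda_J\,|d\mathbf u|^2.\tag{6}$$

Also $Y_J(-\mathbf u)=(-1)^JY_J(\mathbf u)$, which gives the correct parity. Thus $\Phi=Y_J$ proves *i)* for $\ell=1$.

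The case $\ell=2$ is harder, because a unit vector of $\mathcal V_2$ has a shape as well as an orientation. Parity is automatic here, since $F$ is even. Identify $\mathcal V_2$ with the traceless symmetric matrices $Q$, with $|Q|^2=\frac32\operatorname{tr}Q^2$. Order the eigenvalues as $\lambda_1\le\lambda_2\le\lambda_3$, and put $x=\lambda_2-\lambda_1$ and $y=\lambda_3-\lambda_2$. Then $|Q|^2=q\equiv x^2+xy+y^2$. On $q=1$ we use Bohr's angle $\gamma$ [13]:

$$x=\tfrac2{\sqrt3}\sin\gamma,\qquad y=\tfrac2{\sqrt3}\sin\big(\tfrac\pi3-\gamma\big),\qquad 0\le\gamma\le\tfrac\pi3 .$$

Every unit $Q$ is obtained by a rotation $O$ from one of these diagonal matrices $Q_\gamma$. A small rotation $d\omega_k$ about the principal axis $k$ creates two off-diagonal entries of size $g_k\,d\omega_k$, where $(g_1,g_2,g_3)=(y,\,x+y,\,x)$. Therefore

$$|dQ|^2=d\gamma^2+3\sum_kg_k^2\,d\omega_k^2.\tag{7}$$

Let $\mathcal G$ be the four-element group generated by the half-turns about the coordinate axes, and let $L_k$ be the angular-momentum matrices. For a vector $P$ in a direct sum of copies of $\mathcal V_J$, define

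$$\mu_k(P)=\frac2{\Lambda_J}|L_kP|^2 .$$

These moments add over direct sums, and $\sum_k\mu_k=2|P|^2$. We shall construct a smooth curve $P(\gamma)$ of $\mathcal G$-invariant vectors such that

$$\mu_k(P)=g_k^2\quad(k=1,2,3),\qquad|P'|^2\le\Lambda_J/6,\tag{8}$$

where the prime denotes $d/d\gamma$.

Given such a curve, set $\Phi(OQ_\gamma)=OP(\gamma)$. This is a unit vector, because $\sum_kg_k^2=2$. It is also well defined. For $0<\gamma<\pi/3$ the rotation $O$ is unique up to $\mathcal G$. At either endpoint the only further freedom is a rotation about the axis with $g_k=0$, and then $L_kP=0$. By compactness $\Phi$ is continuous.

The vectors $P'$, $L_1P$, $L_2P$, $L_3P$ belong to the four different characters of $\mathcal G$, so they are orthogonal. By Eqs. (7) and (8),

$$|d\Phi|^2=|P'|^2d\gamma^2+\frac{\Lambda_J}2\sum_kg_k^2\,d\omega_k^2\le\frac{\Lambda_J}6\,|dQ|^2$$

away from the two endpoint orbits. These orbits have codimension two in the unit sphere, so generic great-circle arcs avoid them. The bound on distances therefore extends to the whole sphere by continuity.

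To build the curve, denote by $|K\rangle_k$, for even $K$, the real $\mathcal G$-invariant unit vector with $L_k^2=K^2$. It is the harmonic proportional to $\cos K\varphi$ about axis $k$, and it is unique up to sign.

Consider first $J=4$. Put $s=\frac{\sqrt3}2g_k$ and $c=\sqrt{1-s^2}$. Up to signs, $Q_\gamma=c|0\rangle_k+s|2\rangle_k$ in $\mathcal V_2$. By the Clebsch–Gordan coefficients, the spin-4 part of $Q_\gamma\otimes Q_\gamma$ has components $(6c^2+s^2)/\sqrt{70}$, $2sc\sqrt{3/14}$, and $s^2/\sqrt2$. Its squared norm is the constant $18/35$. After normalization it reads, again up to signs,

$$T=\big(1-\tfrac56s^2\big)|0\rangle_k+\sqrt{\tfrac53}\,sc\,|2\rangle_k+\tfrac{\sqrt{35}}6\,s^2|4\rangle_k .$$

It follows that

$$\mu_k(T)=\tfrac1{10}\big(\tfrac{20}3s^2c^2+\tfrac{140}9s^4\big)=\tfrac12\big(g_k^2+g_k^4\big).$$

Taking $k=3$, where $s=\sin\gamma$, we also find $|T'|^2=5/3$. Now define

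$$P=\sqrt{\tfrac23}\;T\ \oplus\ \bigoplus_{j=1}^3\frac{1-g_j^2}{\sqrt3}\,|0\rangle_j .$$

We have $\mu_k(|0\rangle_j)=1-\delta_{jk}$. Moreover $\sum_jg_j^2=\sum_jg_j^4=2$, so that $\sum_j(1-g_j^2)^2=1$. Hence

$$\mu_k(P)=\tfrac13\big(g_k^2+g_k^4\big)+\tfrac13\big[1-(1-g_k^2)^2\big]=g_k^2 .$$

The three derivatives $(g_j^2)'$ are $\frac43\sin2\gamma$ and $\frac43\sin(2\gamma\pm\frac{2\pi}3)$, and their squares sum to $8/3$. Thus $|P'|^2=\frac{10}9+\frac89=2<\frac{10}3$, which proves Eq. (8) for $J=4$.

Consider next an even $J\ge6$, and put

$$\theta=\frac4{\Lambda_J-2}\le\frac1{10},\qquad\eta=\frac1{2(J-1)}\le\frac1{10}.$$

In $|0\rangle_3$ and $|2\rangle_3$ the operators $L_1^2$ and $L_2^2$ have equal mean values. Their matrix elements between these two states are opposite, of modulus $\frac12\sqrt{\Lambda_J(\Lambda_J-2)/2}$. With a suitable sign for $|2\rangle_3$, the vector $u|0\rangle_3+v\sqrt{2+\theta}\,|2\rangle_3$ therefore has moments

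$$\mu=\big((u-v)^2+(1-\theta)v^2,\ \ (u+v)^2+(1-\theta)v^2,\ \ 4\theta v^2\big).\tag{9}$$

Define

$$S_3=y^2\Big[\big(y+\tfrac32x\big)|0\rangle_3+\tfrac12x\sqrt{2+\theta}\,|2\rangle_3\Big],$$

and define $S_1$ by interchanging $x$ with $y$ and axis 1 with axis 3. Expanding Eq. (9) gives the polynomial identities

$$g_k^2q^2-\mu_k(S_3)-\mu_k(S_1)=x^2y^2a_k,$$

where

$$a_3=\tfrac{7+\theta}4x^2+2xy+(1-\theta)y^2,\qquad a_1(x,y)=a_3(y,x),$$

$$a_2=a_1+a_3+\sigma,\qquad\sigma=(1+\theta)(x^2+y^2)+6xy .$$

We supply this remainder with the vectors $|0\rangle_1$, $|J\rangle_2$, and $|0\rangle_3$. Their moments are $(0,1,1)$, $(1,2J,1)/(J+1)$, and $(1,1,0)$. Take

$$P=S_3\oplus S_1\oplus xy\sqrt{p_1}\,|0\rangle_1\oplus xy\sqrt{p_2}\,|J\rangle_2\oplus xy\sqrt{p_3}\,|0\rangle_3,$$

$$p_1=a_3-\eta\sigma,\qquad p_2=(J+1)\eta\sigma,\qquad p_3=a_1-\eta\sigma .$$

In $p_1$ and $p_3$ the coefficients of the squares are at least $1.64$ and $0.79$, and the coefficient of $xy$ lies between $1.4$ and $2$. These two forms are thus positive definite. The form $p_2$ is positive on our arc, where $x,y\ge0$. So $P$ is smooth. Since $(2J-2)\eta=1$, its moments are $\mu_k(P)=g_k^2q^2$, as required on $q=1$.

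To bound $|P'|$, introduce $t=(t_0,t_1,t_2,t_3)=(y^3,xy^2,x^2y,x^3)$. The vector $S_3$ is linear in $(t_0,t_1)$, the vector $S_1$ is linear in $(t_2,t_3)$, and $x^2y^2p_j(x,y)=p_j(t_2,t_1)$. Thus $|P|^2$ is a quadratic form $G(t)$ that couples only neighboring entries. The identity $|P|^2=q^3$ fixes its coefficients:

$$G(t)=t_0^2+3t_0t_1+6t_1^2+7t_1t_2+6t_2^2+3t_2t_3+t_3^2 .$$

From $x'=(x+2y)/\sqrt3$ and $y'=-(2x+y)/\sqrt3$ we get

$$\sqrt3\,t'=\big(-3y^3-6xy^2,\ \ 2y^3-xy^2-4x^2y,\ \ 4xy^2+x^2y-2x^3,\ \ 3x^3+6x^2y\big).$$

Substitution gives $3G(t')=15q^3-4xyq^2$, both sides having coefficients $(15,41,82,93,82,41,15)$. On $q=1$ this reads $G(t')=5-\frac43w$, where $w=xy\in[0,\frac13]$.

The square roots give one correction. For a binary quadratic form $p$ with matrix determinant $\det p$,

$$\Big[\big(\sqrt{p(u,v)}\big)'\Big]^2=p(u',v')-\det p\;\frac{(uv'-vu')^2}{p(u,v)} .$$

The correction is nonpositive for $p_1$ and $p_3$. For $p_2$ we use $(t_2t_1'-t_1t_2')^2=\frac43w^4$, together with $-\det\sigma\le8$, $\sigma\ge1+5w$, and $(J+1)\eta\le\frac7{10}$. Since $w/(1+5w)\le\frac18$, the correction is at most

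$$\frac7{10}\cdot\frac{32}3\cdot\frac{w^2}{1+5w}\le\frac{14}{15}\,w .$$

Therefore $|P'|^2\le5<7\le\Lambda_J/6$. This proves Eq. (8) and completes the proof of *i)*.

To prove *ii)*, suppose that $D_{\ell J}=0$. By Eq. (5), $R\equiv1$. Writing $\Gamma(\cdot,\cdot)$ for the bilinear form of $\Gamma$, the Schrödinger equation for $F$ is

$$\langle\Gamma(F,\tilde F)\rangle=\epsilon_\ell\,\langle F\cdot\tilde F\rangle\tag{10}$$

for every $\tilde F$ of finite energy. Take $\tilde F=\chi F$, with $\chi$ an arbitrary smooth function of compact support. Since $F\cdot dF=0$, we find $\Gamma(F)=\epsilon_\ell$ at every point.

On the configurations with all $\mathbf r_i=0$, the vector $F$ is invariant under rotations about $\mathbf n$, and so equals $\pm Y_\ell(\mathbf n)$. Evaluating $\Gamma(F)$ there gives $\epsilon_\ell\ge B_0\Lambda_\ell$. But the trial function $Y_\ell(\mathbf n)$ has energy exactly $B_0\Lambda_\ell$ in Eq. (3). It is therefore a minimizer, and $\Psi_0Y_\ell(\mathbf n)$ is an eigenstate.

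Applying $H$ to this state gives $\nabla_{\mathbf n}\Psi_0\cdot\nabla_{\mathbf n}Y_\ell=0$, and then $\nabla_{\mathbf n}\Psi_0=0$ by Eq. (6). The equation $H\Psi_0=E_0\Psi_0$ now shows that $V$ does not depend on $\mathbf n$.

To prove *iii)*, let $e$ be a highest-weight vector of spin $\ell$. Associate to $Q\in\mathcal V_\ell$ the function $h_Q(O)=Oe\cdot Q$ on the rotation group. Because $e^{\otimes\nu}$ is a highest-weight vector, $h_Q^\nu$ has pure spin $\nu\ell$. Put

$$N(Q)=\|h_Q\|_{L^{2\nu}},\qquad f(Q)=h_Q^\nu/N^{\nu-1}.$$

The map $f$ commutes with rotations, is smooth away from zero, and is positively homogeneous of degree one. It satisfies $\|f\|_{L^2}=N$ and $f(-Q)=(-1)^\nu f(Q)$. Hence the real and imaginary parts of $f(F)$ form an admissible trial function for $\epsilon_{\nu\ell}$.

For an increment of $Q$, write $dh_Q/h_Q=\alpha+i\beta$, and let a bar denote the average with weight $|h_Q|^{2\nu}/N^{2\nu}$. Then $dN=N\bar\alpha$ and $df=f\,[\nu(\alpha+i\beta)-(\nu-1)\bar\alpha]$. Expanding $N^2$ to second order as well, we obtain

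$$\|df\|^2=N^2\Big[\nu^2\,\overline{(\alpha-\bar\alpha)^2}+\bar\alpha^2+\nu^2\,\overline{\beta^2}\Big],$$

$$d^2\big(\tfrac12N^2\big)=N^2\Big[(2\nu-1)\,\overline{(\alpha-\bar\alpha)^2}+\bar\alpha^2+\overline{\beta^2}\Big].$$

The first expression is at most $\nu^2$ times the second. In Eq. (10) choose for $\tilde F$ the gradient of $\frac12N^2$ evaluated at $F$, which is again a homogeneous Lipschitz function of $F$. Then $F\cdot\tilde F=N(F)^2$, and

$$\langle\Gamma(f(F))\rangle\le\nu^2\langle\Gamma(F,\tilde F)\rangle=\nu^2\epsilon_\ell\,\langle N(F)^2\rangle .$$

This proves *iii)*, and with it the theorem. ∎

We now turn to the structure of OCS@He$_n$. Let $B$ and $D$ be the constants obtained from the levels $J=1$ and $2$, so that $D=(3\epsilon_1-\epsilon_2)/24$. Let $\rho_0$ and $\rho_1$ be the He densities in the molecular frame for $J=0$ and $J=1$. Integrating out coordinates cannot increase the distance between two distributions, so Eq. (2) gives

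$$\int|\rho_1-\rho_0|\,d^3r\le2n\sqrt{12D/\Delta}.\tag{11}$$

More generally, the probability of any arrangement of the atoms changes by at most $\sqrt{12D/\Delta}$. This is the precise sense in which a small $D$ signals a rigid complex, as proposed in Refs. [3,5] for $n=5$. The scale with which $D$ must be compared is the gap $\Delta$. Rigidity here means resistance to deformation by rotation, and it does not require a solid shell.

The same construction relates $B$ to the mobility of the atoms. Let $\Omega$ be an open set of configurations that is invariant under rotations, inversion, and permutations. Let $\mathbf u(X)$ be a differentiable unit polar vector on $\Omega$, symmetric in the atoms, and define its local rotational constant by $b=\Gamma(\mathbf u)/2$. For invariant $\chi$ vanishing outside $\Omega$, Eq. (6) gives

$$\epsilon_J\,\langle\chi^2\rangle\le\langle\Gamma(\chi)\rangle+\Lambda_J\langle b\chi^2\rangle.\tag{12}$$

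This is a rotational analogue of the fixed-phase bound [14]. For $J=1$ it is an equality when $\mathbf u=U$ and $\chi=R$. With that choice, Eqs. (4) and (5) place the mean of $b$ in the excited state between $B-8D$ and $B-2D$.

Let $\kappa$ be the infimum of $\langle\Gamma(\chi)\rangle/\langle\chi^2\rangle$ over functions supported in $\Omega$. It is the asymptotic rate at which the imaginary-time ground-state random walk leaves $\Omega$. The infimum may be restricted to invariant $\chi$, because taking the root mean square over the symmetry group does not raise the quotient. Equation (12) then yields

$$\kappa\ge2\Big(B_1-\sup_\Omega b\Big).\tag{13}$$

For example, let $\Omega$ be a small neighborhood of all symmetry copies of one reference geometry, and let $\mathbf u$ be the molecular axis of the nearest copy in the mass-weighted metric. At the reference geometry $b$ is the classical rigid-body constant, averaged over the axes perpendicular to $\mathbf u$. An excess of $B_1$ over the values of $b$ in $\Omega$ thus forces the atoms to leave their sites at a rate of at least twice that excess. Equation (13) does not identify the escape paths; those proposed in Ref. [5] are exchange rings around the molecule.

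We finally ask how much room different potentials leave in the theorem. If $V$ is independent of $\mathbf n$ and $B_0\Lambda_J$ is below the solvent gap, then $\epsilon_\ell=B_0\Lambda_\ell$ and $\epsilon_J=B_0\Lambda_J$. A weak bounded anisotropy changes these levels arbitrarily little. The factor $\Lambda_J/\Lambda_\ell$ in Eq. (2) is therefore optimal at every size. The same example shows that the constant in *iii)* is within a factor $1+1/\ell$ of the optimal one, which we have not determined for $\ell\ge3$.

No odd level can be bounded in terms of $\epsilon_2$ alone. Take $n=2$ and $V=A|\mathbf r_1+\mathbf r_2|^2+|\mathbf r_1-\mathbf r_2|^2$. Bose symmetry makes the relative motion even, so an odd-parity state must excite either the rotor or the first oscillator. Its energy diverges as $A,B_0\to\infty$, while $\epsilon_2$ stays bounded.

The theorem concerns the lowest level at each $J$. In a large droplet the observed lines may lie above surface or translational modes, and the bounds then apply to those lower modes. Nor does the theorem locate the minimum of $B$ as a function of $n$, which depends on the potential.

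On the other hand, the proof of *i)* used only a positive, rotationally invariant ground state and a form $\Gamma$ that is a sum of squared derivatives. It therefore also covers nonrigid dopants, pure bosonic clusters, and the collective Bohr Hamiltonian of even-even nuclei with any local potential and positive mass tensor. For all of them $\epsilon_4/\epsilon_2\le10/3$. This value is familiar as the rotational limit in surveys of nuclear spectra [15], but we know of no earlier proof that it is a general upper bound.

In conclusion, the lowest rotational levels of a doped $^4$He cluster never lie above the rigid-rotor ladder fixed by $J=1$, and the even levels never lie above the ladder fixed by $J=2$. The deficit is strictly positive for every anisotropic interaction, and it bounds the deformation of the solvent. These statements hold at every cluster size, however much the solvent slips, and they provide potential-independent checks on simulations and spectral assignments.

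---

[1] S. Grebenev, J. P. Toennies, and A. F. Vilesov, Science **279**, 2083 (1998).

[2] C. Callegari, K. K. Lehmann, R. Schmied, and G. Scoles, J. Chem. Phys. **115**, 10090 (2001); arXiv:physics/0109070.

[3] J. Tang, Y. Xu, A. R. W. McKellar, and W. Jäger, Science **297**, 2030 (2002).

[4] A. R. W. McKellar, Y. Xu, and W. Jäger, Phys. Rev. Lett. **97**, 183401 (2006).

[5] S. Moroni, A. Sarsa, S. Fantoni, K. E. Schmidt, and S. Baroni, Phys. Rev. Lett. **90**, 143401 (2003); arXiv:cond-mat/0212266.

[6] K. K. Lehmann, J. Chem. Phys. **114**, 4643 (2001); arXiv:physics/0008241.

[7] R. E. Zillich and K. B. Whaley, Phys. Rev. B **69**, 104517 (2004); arXiv:cond-mat/0309264.

[8] I. N. Cherepanov *et al.*, Phys. Rev. A **104**, L061303 (2021); I. N. Cherepanov *et al.*, arXiv:2201.13030.

[9] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

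[10] S. Polzer, *Renewal approach for the energy-momentum relation of the Fröhlich polaron*, arXiv:2206.14425.

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

[12] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[13] A. Bohr, Mat. Fys. Medd. Dan. Vid. Selsk. **26**, no. 14 (1952).

[14] G. Ortiz, D. M. Ceperley, and R. M. Martin, Phys. Rev. Lett. **71**, 2777 (1993).

[15] J.-P. Delaroche *et al.*, Phys. Rev. C **81**, 014303 (2010); arXiv:0910.2940.
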